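\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[a4paper, margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage{enumitem}
\usepackage{hyperref}
\hypersetup{hidelinks}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\F}{\mathbb F}
\newcommand{\Ex}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\DeclareMathOperator{\Tr}{Tr}
\setlist[enumerate]{label=\textup{(\roman*)}}

\title{Exact thresholds for almost all simplices over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $q$ be an odd prime power. We determine how large a subset of $\F_q^d$ must be, uniformly in $q$, to contain a congruent copy of almost every simplex. The threshold is exactly $q^{d-1+1/(d-1)}$ for full-dimensional simplices in every dimension $d\ge3$, and exactly $q^{8/5}$ for triangles in an anisotropic plane. By extraction, we obtain the exact threshold for $k$-simplices for all $2\le k\le d$, except for triangles when the residual plane is split. In particular, the triangle exponent $\frac d2+\frac35$ of Pham, Shen, and Xue cannot be lowered if one asks for a proportion greater than two thirds of the available triangles.
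\end{abstract}

\section{Introduction}

The Erd\H{o}s--Falconer problem, introduced by Iosevich and Rudnev \cite{IR}, concerns the number of distances determined by a large set $E\subset\F_q^d$. One may ask either for a positive proportion of the distances or for almost all of them, and the two questions need not have the same answer. In the plane, Fourier analysis gives the exponent $4/3$ \cite{CEHIK,BHIPR}. Over prime fields, this was lowered to $5/4$ in \cite{MPPRS}, and recently to the conjectured value $1$ by Pham, Shen, Tran, and Xue \cite{PSTX}. Over general fields, however, Murphy and Petridis \cite{MP} found sets of $q^{4/3}$ points that miss about half of the distances. For the second question, therefore, the exponent $4/3$ cannot be improved.

The same two questions arise for simplices, whose study in this setting goes back to Hart and Iosevich \cite{HI}. Bennett, Hart, Iosevich, Pakianathan, and Rudnev \cite{BHIPR} obtained a positive proportion of the congruence classes of $k$-simplices at the exponent $d-\frac{d-1}{k+1}$, and of planar triangles at the exponent $8/5$. For $k=d$, their examples exclude only the exponents below $d-1+\frac1d$. Pham, Shen, and Xue \cite{PSX} proved an extraction theorem and used it to reach $\frac d2+\frac35$ for triangles in even dimensions. In \cite{PSX2}, they extended this framework to $k$-simplices and found the optimal exponent $\frac{d+k-1}2$ when $d-k$ is odd.

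In this paper we answer the second question for simplices over arbitrary finite fields of odd order, with one exception stated below. When $d-k$ is even, the answer is dictated by subfields.

Throughout, $q$ is an odd prime power and $(V,Q)$ is a nondegenerate quadratic space of dimension $d$ over $\F_q$. Its polar form $B$ satisfies $B(x,x)=Q(x)$. Implied constants depend only on $d$ and $k$. For $E\subset V$, put
\[
 \mathcal T_k(E):=\Bigl\{\bigl(B(x_i-x_0,x_j-x_0)\bigr)_{1\le i,j\le k}:\ x_0,\dots,x_k\in E\Bigr\}.
\]
This Gram matrix carries the same information as the list of edge values $Q(x_i-x_j)$. By Witt's theorem, the nonsingular Gram matrices label the congruence classes of nondegenerate ordered $k$-simplices.

Let $2\le k\le d$, and let $n\in\{k,k+1\}$ have the parity of $d$. With $H(u,v)=uv$, define the $n$-dimensional residual form $P_Q$ by
\begin{equation}\label{eq:residual}
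 Q\simeq H^{\perp(d-n)/2}\perp P_Q .
\end{equation}
Let $\mathcal S_k$ be the set of nonsingular Gram matrices of $k$-simplices in $(\F_q^n,P_Q)$, and set
\[
 \tau_k(E):=\frac{|\mathcal T_k(E)\cap\mathcal S_k|}{|\mathcal S_k|}.
\]
If $k=d$ or $d-k$ is odd, then $\mathcal S_k$ consists of all classes of nondegenerate $k$-simplices in $V$. Otherwise it consists of those, about half, whose determinant has the square class of $\det P_Q$. We leave out the other half because it has a trivial obstruction: it is missed entirely by the $q^{(d+k)/2}$ points of $\F_q^k+R$, where $R$ is a maximal totally isotropic subspace of the hyperbolic part of \eqref{eq:residual}.

Define
\[
 \alpha_{d,k}:=
 \begin{cases}
 \dfrac d2+\dfrac35, & k=2\text{ and $d$ is even},\\[8pt]
 \dfrac{d+k}2-1+\dfrac1{k-1}, & k\ge3\text{ and $d-k$ is even},\\[8pt]
 \dfrac{d+k-1}2, & d-k\text{ is odd}.
 \end{cases}
\]

\begin{theorem}\label{thm:main}
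Let $2\le k\le d$.
\begin{enumerate}
\item If $k=2$ and $d$ is even, assume that $P_Q$ is anisotropic. Then, for every $E\subset V$ and every $K\ge1$,
\[
 |E|\ge Kq^{\alpha_{d,k}}\quad\Longrightarrow\quad \tau_k(E)\ge1-O\Bigl(\frac1K+\frac1q\Bigr).
\]
\item Let $s$ be an odd prime power, and let $q$ be $s^5$, $s^{k-1}$, or $s$ in the three cases defining $\alpha_{d,k}$, respectively. For every $Q$, there is a set $E\subset V$ with
\[
 |E|=q^{\alpha_{d,k}}\qquad\text{and}\qquad \tau_k(E)\le\frac23+O\Bigl(\frac1s\Bigr).
\]
\end{enumerate}
\end{theorem}

Thus $|E|/q^{\alpha_{d,k}}\to\infty$ forces almost all simplices to occur, while $|E|=q^{\alpha_{d,k}}$ does not. For full-dimensional simplices in dimensions $d=2,3,4,5,\dots$, the exponents are
\[
 \frac85,\quad\frac52,\quad\frac{10}3,\quad\frac{17}4,\quad\dots
\]
For $d\ge4$, they are smaller than the exponent $d-1+\frac2{d+1}$ of \cite{BHIPR}, although the conclusion is stronger.

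\paragraph{Triangles in even dimensions.}
Here $|\mathcal S_2|=(\frac12+o(1))q^3$. The set constructed for part (ii) has $q^{d/2+3/5}$ points and determines at most $(\frac13+o(1))q^3$ triangles in total. Hence the exponent in the triangle theorem of \cite{PSX} cannot be lowered if the constant in its conclusion is to exceed $\frac13$. This applies to every form. For the standard form $x_1^2+\dots+x_d^2$, the matching upper bound applies when $q\equiv3\pmod4$ and $d\equiv2\pmod 4$.

\paragraph{Larger configurations.}
For any $k$, let $\omega_k(E)$ be the proportion of tuples $(z_1,\dots,z_k)\in V^k$ for which no isometry of $V$ maps $\{0,z_1,\dots,z_k\}$ into $E$. For $k\ge d$, this is, up to $O(1/q)$, the proportion of congruence classes of spanning $(k+1)$-point configurations that $E$ misses. Put
\[
 \gamma_{2,k}:=2-\frac2{2k+1},\qquad
 \gamma_{d,k}:=d-\max\Bigl\{\frac{d-1}{k+1},\frac{d-2}{k-1}\Bigr\}\quad(d\ge3).
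\]

\begin{theorem}\label{thm:config}
Let $k\ge d\ge2$.
\begin{enumerate}
\item If $d=2$, assume that $Q$ is anisotropic. If $|E|\ge Kq^{\gamma_{d,k}}$ with $K\ge1$, then $\omega_k(E)\ll1/K$.
\item Let $q=s^e$, where $s$ is an odd prime power and one of the following holds:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $d=2$ and $e=2k+1$;
\item $d\ge3$ and $e=\frac{k+1}{d-1}$ is an integer;
\item $d\ge3$ and $e=\frac{k-1}{k-d+1}$ is an integer.
\end{enumerate}
For every $Q$, there is a set $E\subset V$ with $|E|=q^{\gamma_{d,k}}$ and $\omega_k(E)\ge\frac13-O(1/s)$.
\end{enumerate}
\end{theorem}

The sufficient exponents $2-\frac2{2k+1}$ and $d-\frac{d-1}{k+1}$ are those of Pham \cite{Pham} and of \cite{BHIPR}, and we include their short proofs. What is new for them is optimality. The exponent $d-\frac{d-2}{k-1}$ comes from the next theorem, in which a whole edge is pinned.

Call an affine line $\ell$ \emph{nonisotropic} if $Q$ does not vanish on its direction, and let $\Gamma_\ell$ be the group of isometries of $V$ that fix $\ell$ pointwise. Let $m(\ell)$ be the proportion of tuples in $V^{k-1}$ whose $\Gamma_\ell$-orbit misses $E^{k-1}$. Write $\ell_{xy}$ for the line through $x$ and $y$.

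\begin{theorem}\label{thm:edge}
Let $d\ge3$, $k\ge2$, and $|E|=\delta q^d>0$. Then
\begin{equation}\label{eq:edge}
 \frac1{|E|^2}\sum_{\substack{x,y\in E\\ Q(x-y)\ne0}}m(\ell_{xy})
 \ \ll\ \frac1{\delta^{k-1}q^{d-2}}+\frac1{\delta q}.
\end{equation}
The same upper bound holds for $\omega_k(E)$.
\end{theorem}

\begin{remark}\label{rem:open}
One case of the simplex problem is not settled here. If $k=2$, $d$ is even, and $P_Q$ is split, we prove only that the threshold exponent lies between $\frac d2+\frac35$ and $\frac d2+\frac23$. Also, our examples do not determine the threshold for a small positive proportion of the simplices, and we do not improve the pinned distance exponent $\frac d2+\frac14$ of \cite{PSX}.
\end{remark}

\paragraph{Outline of the main ideas.}
Let $\delta$ be the density of $E$. The group-action method of \cite{BHIPR} averages over all isometries. It saves a factor $q^{d-1}$ and loses a factor $\delta^{-1}$ for each of the $k+1$ vertices. We average only over the isometries that fix a line. Our main estimate, Proposition~\ref{prop:axial}, shows that for a typical line this smaller group still saves $q^{d-2}$. Moreover, once $\delta q$ is large, the line through two random points of $E$ is typical. So two of the vertices lose nothing, and we gain $\delta^{-2}$ at the price of one factor of $q$.

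The examples are subspaces over a subfield $\F_s$. Whether a random configuration has a copy in such a subspace is a union of rare events. The stabilizer of the subspace makes the events coincide in groups of about $s$, and we choose the degree of $\F_q$ over $\F_s$ so that the expected number of distinct events that occur is about $1$. The geometry of the quadric makes them nearly three-wise independent, so their union has probability at most about $1-\frac12+\frac16$. The planar construction extends the example of Murphy and Petridis \cite{MP}, which corresponds to $k=1$ and $q=s^3$.

Section~2 contains standard facts, a second-moment lemma, and the extraction step. The upper bounds are proved in Section~3 and the examples are constructed in Section~4. Theorem~\ref{thm:main} is deduced in Section~5.

\section{Preliminaries}

A \emph{sphere} in a nondegenerate quadratic space is a set $S_t=\{x\ne0:Q(x)=t\}$, where $t=0$ is allowed. By Witt's extension theorem, the orthogonal group is transitive on each sphere. In dimension $j\ge1$, a nonempty sphere has $\asymp q^{j-1}$ points. If $j\ge3$, every sphere has $(1+O(1/q))q^{j-1}$ points; see \cite[Chapter~6]{LN}.

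If $j\ge3$, or if $j=2$ and $t\ne0$, then the polynomial $Q-t$ has no linear factor. Hence, in these cases,
\begin{equation}\label{eq:section}
 |S_t\cap\Pi|\ll q^{j-2}\qquad\text{for every affine hyperplane }\Pi .
\end{equation}

Let $\nu_t(E):=|\{(x,y)\in E^2:Q(x-y)=t\}|$, and fix a nontrivial additive character $\chi$ of $\F_q$. The following estimates are those of Iosevich and Rudnev \cite{IR}.

\begin{lemma}\label{lem:IR}
Let $d\ge3$. Then $\nu_0(E)\ll|E|^2/q+q^{d/2}|E|$ and, for $t\ne0$,
\[
 \nu_t(E)=|E|^2|S_t|q^{-d}+O\bigl(q^{(d-1)/2}|E|\bigr).
\]
\end{lemma}

\begin{proof}
Let $\psi$ be the quadratic character. For $\xi\ne0$, completing the square gives
\[
 \Bigl|\sum_{Q(x)=t}\chi(B(x,\xi))\Bigr|
 =q^{d/2-1}\Bigl|\sum_{\lambda\ne0}\psi(\lambda)^d\chi\Bigl(-\lambda t-\frac{Q(\xi)}{4\lambda}\Bigr)\Bigr|.
\]
The last sum is at most $q$ in modulus. For $t\ne0$ it is at most $2\sqrt q$, by the bounds for Kloosterman and Sali\'e sums. Now apply Plancherel's identity.
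\end{proof}

Call a tuple in $V^k$ \emph{regular} if its Gram matrix has rank $\min\{k,d\}$.

\begin{lemma}\label{lem:classes}
The proportion of tuples in $V^k$ that are not regular is $O(1/q)$. If $k\ge d-1$, all orbits of regular tuples under $O(V)$ have the same size. In particular, if $k\ge2$ and $k\in\{d-1,d\}$, then
\[
 1-\tau_k(E)=\omega_k(E)+O(1/q).
\]
\end{lemma}

\begin{proof}
The leading minor of order $\min\{k,d\}$ of the Gram matrix is a nonzero polynomial of bounded degree, which gives the first claim. A regular tuple spans $V$ if $k\ge d$, and spans a nondegenerate hyperplane if $k=d-1$. Its stabilizer therefore has order $1$ or $2$, respectively. For $k\in\{d-1,d\}$ we have $P_Q=Q$, and Witt's theorem identifies the regular orbits with $\mathcal S_k$.
\end{proof}

Let $|E|=\delta q^d>0$ and $f=\delta^{-1}1_E$. For an isometry $g$, define
\[
 \rho(g):=\Ex_{x\in V}f(x)f(gx)-1 .
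\]

\begin{lemma}\label{lem:moment}
Let $\Gamma$ be a group of isometries of $V$, and let $r\ge1$. The proportion of tuples in $V^r$ whose $\Gamma$-orbit misses $E^r$ is at most
\[
 r\,\Ex_{g\in\Gamma}\,\rho(g)+\binom r2\delta^{2-r}\,\Ex_{g\in\Gamma}\,\rho(g)^2 .
\]
\end{lemma}

\begin{proof}
The function $N(x_1,\dots,x_r)=\Ex_{g\in\Gamma}\prod_if(gx_i)$ has mean $1$ on $V^r$ and vanishes on the tuples in question. Their proportion is thus at most
\[
 \Ex(N-1)^2=\Ex_{g\in\Gamma}(1+\rho(g))^r-1 .
\]
Since $0\le1+\rho\le\delta^{-1}$, Taylor's theorem gives $(1+\rho)^r\le1+r\rho+\binom r2\delta^{2-r}\rho^2$.
\end{proof}

Write $\widehat f(\xi)=\Ex_xf(x)\chi(-B(x,\xi))$. Put $\phi(\xi)=|\widehat f(\xi)|$ for $\xi\ne0$, and $\phi(0)=0$. Then $\phi$ is even, and
\begin{equation}\label{eq:plancherel}
 \sum_\xi\phi(\xi)^2\le\delta^{-1}.
\end{equation}
If $g(x)=\theta x+b$ with $\theta\in O(V)$, Fourier inversion gives
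\begin{equation}\label{eq:rho}
 \rho(g)=\sum_{\xi\ne0}\widehat f(\theta\xi)\,\overline{\widehat f(\xi)}\,\chi\bigl(B(b,\theta\xi)\bigr).
\end{equation}

The next lemma is the extraction argument of \cite{PSX}, applied to one hyperbolic plane at a time; see also \cite{PSX2}.

\begin{lemma}\label{lem:extract}
Suppose that $V\simeq H^{\perp j}\perp V'$, where $n=\dim V'\ge2$.
\begin{enumerate}
\item For every $E\subset V$, there is $A\subset V'$ with $\mathcal T_k(A)\subset\mathcal T_k(E)$ and $|A|\gg\min\{|E|/q^j,q^n\}$.
\item For every $A\subset V'$, there is $E\subset V$ with $\mathcal T_k(E)=\mathcal T_k(A)$ and $|E|=q^j|A|$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (ii), take $E=A+R$, where $R\subset H^{\perp j}$ is totally isotropic of dimension $j$.

For (i), it suffices by induction to treat $j=1$, so that $d\ge4$. There are $\gg q^{d-2}$ isotropic lines through the origin. By Lemma~\ref{lem:IR}, one of them, say $R$, satisfies
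\[
 |\{(x,y)\in E^2:x-y\in R\}|\ll|E|+q^{2-d}\nu_0(E)\ll|E|+|E|^2q^{1-d}.
\]
By the Cauchy--Schwarz inequality, $E$ meets $\gg\min\{|E|,q^{d-1}\}$ cosets of $R$. A proportion at least $1/q$ of them lie in a single coset of $R^\perp$, which we may translate to $R^\perp$. They form the required subset $A$ of $R^\perp/R\simeq V'$, because $Q$ is constant on each coset of $R$ in $R^\perp$.
\end{proof}

\section{Proof of Theorems \ref{thm:edge} and \ref{thm:config}(i)}

We first record what the full isometry group gives. This is the argument of \cite{BHIPR}, together with the fourth-moment bound for circles used in \cite{CEHIK}.

\begin{proposition}\label{prop:full}
For $d\ge2$ and $k\ge1$, we have $\omega_k(E)\ll\delta^{-(k+1)}q^{1-d}$. If $d=2$ and $Q$ is anisotropic, then $\omega_k(E)\ll\delta^{-(k+1/2)}q^{-1}$.
\end{proposition}

\begin{proof}
Put $M(t)=\sum_{\xi\in S_t}\phi(\xi)^2$. Averaging over $b$ and then over $\theta$ in \eqref{eq:rho}, we obtain $\Ex_g\rho(g)=0$ and
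\[
 \Ex_g\rho(g)^2=\Ex_\theta\sum_\xi\phi(\theta\xi)^2\phi(\xi)^2
 =\sum_{t:\,S_t\ne\emptyset}\frac{M(t)^2}{|S_t|}\ll q^{1-d}\delta^{-1}\max_tM(t).
\]
Lemma~\ref{lem:moment} with $r=k+1$ gives $\omega_k(E)\ll\delta^{-k}q^{1-d}\max_tM(t)$. The first claim follows from $M(t)\le\delta^{-1}$.

In an anisotropic plane, let $F(x)=\sum_{\xi\in S_t}\widehat f(\xi)\chi(B(x,\xi))$. A nonzero vector is an ordered sum of two points of $S_t$ in at most two ways, so $\Ex|F|^4\le3M(t)^2$. By H\"older's inequality,
\[
 M(t)=\Ex f\overline F\le\delta^{-1/4}\bigl(3M(t)^2\bigr)^{1/4}.
\]
Thus $M(t)\ll\delta^{-1/2}$, which proves the second claim.
\end{proof}

We now turn to isometries that fix a line. Let $d\ge3$. Choose $u$ uniformly among the vectors with $Q(u)\ne0$, and then choose $\theta$ uniformly among the elements of $O(V)$ that fix $u$.

\begin{lemma}\label{lem:prob}
Let $\eta,\zeta\in V$ be nonzero. Then
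\begin{enumerate}
\item $\Prob(\theta\eta=\zeta)\ll q^{2-d}$;
\item if $\zeta\ne-\eta$, then $\Prob(\theta\text{ fixes }\zeta-\theta\eta)\ll q^{2-d}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $W=u^\perp$, a nondegenerate space of dimension $d-1$, and let $\eta',\zeta'$ be the orthogonal projections of $\eta,\zeta$ to $W$. We discard the following vectors $u$: those parallel to $\eta$; in part (ii), those parallel to $\eta+\zeta$; and, if $d=3$, those with $Q(\eta')=0$. The last condition is the nontrivial quadratic equation $Q(\eta)Q(u)=B(\eta,u)^2$. So the discarded vectors have total probability $O(q^{2-d})$.

Fix one of the remaining $u$. Then $\eta'\ne0$, and $y:=\theta\eta'$ is uniformly distributed on a sphere of $W$ with $\gg q^{d-2}$ points. This proves (i).

The event in (ii) holds if and only if $\theta$ fixes $w:=\zeta'-y$. In that case $B(w,y)=B(\theta w,\theta\eta')=B(w,\eta')$, that is, $B(\zeta'-y,y-\eta')=0$. Adding the identity $B(y+\eta',y-\eta')=0$, we obtain
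\begin{equation}\label{eq:hyperplane}
 B(\zeta'+\eta',\,y-\eta')=0 .
\end{equation}
Since $\zeta'+\eta'\ne0$, this confines $y$ to an affine hyperplane of $W$. By \eqref{eq:section}, it has probability $O(1/q)$. This proves (ii) when $d=3$.

Let $d\ge4$. If $w\in\F_q\eta'$ and $\theta w=w$, then $w=0$ or $\theta\eta'=\eta'$. Hence $y\in\{\zeta',\eta'\}$, an event of probability $O(q^{2-d})$.

Now condition on a value of $y$ for which $w\notin\F_q\eta'$. Then $\theta$ is uniform in a coset of the stabilizer of $\eta'$ in $O(W)$. So the probability that $\theta w=w$ is at most $1/|\mathcal O|$, where $\mathcal O$ is the orbit of $w$ under that stabilizer. By Witt's theorem,
\[
 \mathcal O=\{w^*\in W\setminus\F_q\eta':\ Q(w^*)=Q(w),\ B(w^*,\eta')=B(w,\eta')\}.
\]
Let $U$ be the orthogonal complement of $\eta'$ in $W$. There are three cases.
\begin{itemize}
\item If $Q(\eta')\ne0$, then $\mathcal O$ is a translate of a nonempty sphere in the nondegenerate space $U$, which has dimension $d-2$.
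\item If $Q(\eta')=0$ and $B(w,\eta')\ne0$, then $\mathcal O$ has exactly one point on each of the $q^{d-3}$ lines parallel to $\eta'$ in $w+U$.
\item If $Q(\eta')=B(w,\eta')=0$, then $\mathcal O$ is the preimage in $U$ of a nonempty sphere in the nondegenerate space $U/\F_q\eta'$, which has dimension $d-3\ge1$.
\end{itemize}
In each case $|\mathcal O|\gg q^{d-3}$. Multiplying by the probability of \eqref{eq:hyperplane} gives $O(q^{2-d})$.
\end{proof}

\begin{proposition}\label{prop:axial}
Let $d\ge3$, and let $\ell$ be a uniformly random nonisotropic line. Then
\[
 \Ex_\ell\,\Ex_{g\in\Gamma_\ell}\,\rho(g)\ll\delta^{-1}q^{2-d},\qquad
 \Ex_\ell\,\Ex_{g\in\Gamma_\ell}\,\rho(g)^2\ll\delta^{-2}q^{2-d}.
\]
\end{proposition}

\begin{proof}
Take $u,\theta$ as above and an independent uniform $a\in V$. Then $\ell=a+\F_qu$ and $g(x)=a+\theta(x-a)$ have the required distribution. By \eqref{eq:rho},
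\[
 \rho(g)=\sum_{\xi\ne0}\widehat f(\theta\xi)\,\overline{\widehat f(\xi)}\,\chi\bigl(B(a,\theta\xi-\xi)\bigr).
\]
Hence $\Ex_a\rho(g)=\sum_{\theta\xi=\xi}\phi(\xi)^2$, and the first estimate follows from Lemma~\ref{lem:prob}(i) and \eqref{eq:plancherel}.

Since $\rho$ is real, we also have
\begin{equation}\label{eq:four}
 \Ex_a\rho(g)^2\le\sum_{\theta(\xi-\eta)=\xi-\eta}\phi(\theta\xi)\phi(\xi)\phi(\theta\eta)\phi(\eta).
\end{equation}
The summation condition says that $\theta\xi+\eta=\theta\eta+\xi$. We split the sum according to whether this common vector is zero.

If it is zero, then $\theta\xi=-\eta$ and $\theta\eta=-\xi$, so the summand is $\phi(\xi)^2\phi(\eta)^2$. By Lemma~\ref{lem:prob}(i), the expectation of this part is at most
\[
 \sum_{\xi,\eta}\phi(\xi)^2\phi(\eta)^2\,\Prob(\theta\xi=-\eta)\ll\delta^{-2}q^{2-d}.
\]

In the other part, we bound the summand by $\frac12\phi(\theta\xi)^2\phi(\eta)^2+\frac12\phi(\theta\eta)^2\phi(\xi)^2$. The range of summation is symmetric in $\xi$ and $\eta$, so the two halves contribute equally. Put $\zeta=\theta\xi$, and note that $\theta$ fixes $\xi-\eta$ if and only if it fixes $\zeta-\theta\eta$. By Lemma~\ref{lem:prob}(ii), the expectation of this part is at most
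\[
 \sum_{\zeta\ne-\eta}\phi(\zeta)^2\phi(\eta)^2\,\Prob(\theta\text{ fixes }\zeta-\theta\eta)\ll\delta^{-2}q^{2-d}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:edge}]
Lemma~\ref{lem:moment} with $r=k-1$ and Proposition~\ref{prop:axial} give
\begin{equation}\label{eq:mean-m}
 \Ex_\ell\,m(\ell)\ll\delta^{1-k}q^{2-d}.
\end{equation}
Let $i(\ell)=|E\cap\ell|$, and let $L$ be the number of all affine lines in $V$, so that $q^{2d-2}\le L\le2q^{2d-2}$. Summing over all lines, we have $\sum i(\ell)=L\delta q$ and
\[
 \sum i(\ell)(i(\ell)-1)\le|E|^2\le L(\delta q)^2 .
\]
Therefore $\sum(i(\ell)-\delta q)^2\le L\delta q$. Using $0\le m(\ell)\le1$ and \eqref{eq:mean-m}, we obtain
\[
 \sum_{\ell\text{ nonisotropic}}i(\ell)^2m(\ell)
 \le2(\delta q)^2\sum_{\ell\text{ nonisotropic}}m(\ell)+2L\delta q
 \ll|E|^2\Bigl(\delta^{1-k}q^{2-d}+\frac1{\delta q}\Bigr).
\]
This proves \eqref{eq:edge}.

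To bound $\omega_k(E)$, we may assume that $\delta q$ exceeds a large constant, since otherwise the bound is trivial. As $d-1\ge(d+1)/2$, Lemma~\ref{lem:IR} then gives $\nu_t(E)\gg|E|^2/q$ for every $t\ne0$.

Fix $z_1$ with $Q(z_1)=t\ne0$, and let $x,y\in E$ satisfy $Q(x-y)=t$. There is an isometry $h$ with $h(0)=x$ and $h(z_1)=y$. If the $\Gamma_{\ell_{xy}}$-orbit of $(hz_2,\dots,hz_k)$ meets $E^{k-1}$, then $E$ contains a copy of $(0,z_1,\dots,z_k)$. So the proportion of $(z_2,\dots,z_k)$ for which $E$ contains no copy is at most $m(\ell_{xy})$. Average this inequality over the $\nu_t(E)$ pairs $(x,y)$, and then over $z_1$. Each value of $Q(z_1)$ has probability $O(1/q)$, so
\[
 \omega_k(E)\ll\frac1q+\frac1q\sum_{t\ne0}\frac1{\nu_t(E)}\sum_{\substack{x,y\in E\\ Q(x-y)=t}}m(\ell_{xy})
 \ll\frac1q+\frac1{|E|^2}\sum_{\substack{x,y\in E\\ Q(x-y)\ne0}}m(\ell_{xy}).
\]
The claim now follows from \eqref{eq:edge}.
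\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:config}\textup{(i)}]
If $d=2$, or if $\gamma_{d,k}=d-\frac{d-1}{k+1}$, apply Proposition~\ref{prop:full}. Otherwise $\delta\ge Kq^{-(d-2)/(k-1)}\ge K/q$, and Theorem~\ref{thm:edge} gives $\omega_k(E)\ll K^{1-k}+K^{-1}$.
\end{proof}

\section{Proof of Theorem \ref{thm:config}(ii)}

Let $\Tr$ be the trace from $\F_q$ to $\F_s$, and let $z_1,\dots,z_k$ be independent uniform vectors of $V$. The $\F_s$-bilinear form $\Tr B$ is nondegenerate. Hence, for every $\F_s$-subspace $U\subset V$,
\begin{equation}\label{eq:annihilate}
 \Prob\bigl(\Tr B(z_i,w)=0\text{ for all $i$ and all }w\in U\bigr)=s^{-k\dim U}.
\end{equation}
In each case below, $E$ is an additive subgroup of $V$. Thus $E$ contains a copy of $(0,z_1,\dots,z_k)$ if and only if some $\theta\in O(V)$ maps every $z_i$ into $E$.

We cover this event, up to probability $O(1/q)$, by a family of $M$ events. Let $\Sigma_j$ be the sum of the probabilities of their $j$-fold intersections, taken over unordered $j$-element subfamilies. We shall show that
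\begin{equation}\label{eq:sigmas}
 \Sigma_1=1+O(1/s),\qquad \Sigma_2\ge\tfrac12-O(1/s),\qquad \Sigma_3\le\tfrac16+O(1/s).
\end{equation}
By the Bonferroni inequality, the union has probability at most $\Sigma_1-\Sigma_2+\Sigma_3\le\frac23+O(1/s)$. This gives $\omega_k(E)\ge\frac13-O(1/s)$, as required.

\begin{proof}[Case \textup{(a)}]
Here $e=2k+1$ is odd. Identify $V$ with the algebra $\F_{q^2}$ if $Q$ is anisotropic, and with $\F_q\times\F_q$ if $Q$ is split, so that $Q(x)=x\bar x$. Let $V_0$ be the subalgebra $\F_{s^2}$ or $\F_s\times\F_s$, respectively. Since $e$ is odd, conjugation on $V$ restricts to conjugation on $V_0$. Put
\[
 E=\{x\in V:\Tr B(x,w)=0\text{ for all }w\in V_0\},\qquad |E|=q^2/s^2=q^{\gamma_{2,k}}.
\]
The group $O(V)$ is generated by conjugation and by multiplication by the elements of $T=\{\lambda:\lambda\bar\lambda=1\}$. So a copy exists if and only if, for some $\lambda\in T$, the event in \eqref{eq:annihilate} holds with $U=\lambda V_0$. These events are indexed by $T/(T\cap V_0)$, and their number is
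\[
 M=\frac{q\pm1}{s\pm1}=\bigl(1+O(1/s)\bigr)s^{2k}.
\]
Each has probability $s^{-2k}$, and each pair has probability at least $s^{-4k}$. This gives the first two estimates in \eqref{eq:sigmas}. For the third, take $\lambda_1,\lambda_2,\lambda_3$ in distinct classes.

Suppose that $Q$ is anisotropic. No two of the $\lambda_i$ are proportional over $V_0$. If $\lambda_3=a\lambda_1+b\lambda_2$ with $a,b\in V_0^*$, then $\mu=\lambda_1/\lambda_2$ satisfies
\[
 1=\lambda_3\bar\lambda_3=a\bar a+b\bar b+a\bar b\,\mu+\bar ab\,\mu^{-1}.
\]
Thus $\mu$ has degree at most two over $V_0$. Since $[V:V_0]=e$ is odd, $\mu\in V_0$, a contradiction. So every triple of events has probability $s^{-6k}$, and $\Sigma_3\le\frac16+O(1/s)$.

Suppose that $Q$ is split, and write $\lambda_i=(\mu_i,\mu_i^{-1})$. Then
\[
 \sum_i\lambda_iV_0=\operatorname{span}_{\F_s}(\mu_1,\mu_2,\mu_3)\times\operatorname{span}_{\F_s}(\mu_1^{-1},\mu_2^{-1},\mu_3^{-1}),
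\]
and each factor has dimension at least two. If both had dimension two, multiplying the resulting expressions for $\mu_3$ and $\mu_3^{-1}$ would give a quadratic equation for $\mu_1/\mu_2$ over $\F_s$. As before, this is impossible. So the sum has dimension $5$ or $6$. Dimension $5$ occurs for $O(M^2s)$ triples, and these contribute $O(M^2s^{1-5k})=O(s^{1-k})$ to $\Sigma_3$. Since $k\ge2$, \eqref{eq:sigmas} follows.
\end{proof}

In the two remaining cases, $d\ge3$ and $e\ge2$. Let $\mathcal N$ be the set of nonzero isotropic vectors modulo multiplication by $\F_s^*$, and fix a nonzero isotropic vector $v_0$. Then
\[
 M:=|\mathcal N|=\bigl(1+O(1/s)\bigr)s^{e(d-1)-1}.
\]
By \eqref{eq:section}, only $O(M^2/q)$ pairs in $\mathcal N$ are orthogonal. We shall use the following observation:
\begin{equation}\label{eq:orthogonal}
 \text{if $v_1$, $v_2$, and $av_1+bv_2$ are isotropic and $ab\ne0$, then $B(v_1,v_2)=0$.}
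\end{equation}
Note also that $\frac{d-1}{k+1}\ge\frac{d-2}{k-1}$ exactly when $k+1\ge2(d-1)$, and that the two fractions are equal when $k+1=2(d-1)$.

\begin{proof}[Case \textup{(b)}]
Here $k+1=e(d-1)\ge2(d-1)$, so $\gamma_{d,k}=d-1/e$. Put
\[
 E=\{x\in V:\Tr B(x,v_0)=0\},\qquad|E|=q^d/s=q^{\gamma_{d,k}}.
\]
If a copy exists, then, for some $v\in\mathcal N$, the event in \eqref{eq:annihilate} holds with $U=\F_sv$. There are $M=(1+O(1/s))s^k$ such events. Each has probability $s^{-k}$, and each pair has probability $s^{-2k}$. A triple has probability $s^{-3k}$ unless its vectors are dependent over $\F_s$. By \eqref{eq:orthogonal}, there are $O(M^2s/q)$ dependent triples. Each has probability $s^{-2k}$, so together they contribute $O(s/q)=O(1/s)$. This proves \eqref{eq:sigmas}.
\end{proof}

\begin{proof}[Case \textup{(c)}]
Here $e\ge2$ gives $k+1\le2(d-1)$, so $\gamma_{d,k}=d-\frac{d-2}{k-1}=d-1+\frac1e$. The definition of $e$ also gives
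\begin{equation}\label{eq:resonance}
 k(e-1)=e(d-1)-1,\qquad e\le k-1 .
\end{equation}
Put
\[
 E=\{x\in V:B(x,v_0)\in\F_s\},\qquad|E|=q^{d-1}s=q^{\gamma_{d,k}}.
\]
For $v\in V$, let $c(v)=(B(z_i,v))_{i\le k}\in\F_q^k$. For $v\in\mathcal N$, let $A_v$ be the event that $c(v)\in\F_s^k\setminus\{0\}$. If the $z_i$ span $V$ and a copy exists, then some $A_v$ occurs. By Lemma~\ref{lem:classes}, the $z_i$ fail to span with probability $O(1/q)$.

Each $A_v$ has probability $\pi=(s^k-1)/q^k$, and $M\pi=1+O(1/s)$ by \eqref{eq:resonance}. Events attached to vectors that are linearly independent over $\F_q$ are independent. All but a proportion $O(q^{2-d})$ of the pairs are of this kind. This gives the first two estimates in \eqref{eq:sigmas}, and shows that the linearly independent triples contribute at most $\frac16+O(1/s)$ to $\Sigma_3$.

If two distinct classes are proportional over $\F_q$, their events are disjoint. It remains to consider the triples in which $v_1,v_2$ are independent and $v_3=av_1+bv_2$ with $a,b\in\F_q^*$. By \eqref{eq:orthogonal}, there are $O(M^2/q)$ choices of $(v_1,v_2)$. Conditionally on $A_{v_1}\cap A_{v_2}$, the vectors $c(v_1)$ and $c(v_2)$ are independent and uniform in $\F_s^k\setminus\{0\}$.

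If $c(v_1)$ and $c(v_2)$ are not proportional, then $ac(v_1)+bc(v_2)\in\F_s^k$ forces $a,b\in\F_s$, which leaves $O(s)$ classes $v_3$. They are proportional with probability $O(s^{1-k})$, and then at most $qs$ pairs $(a,b)$, hence $O(q)$ classes $v_3$, are possible. Since $q\le s^{k-1}$ by \eqref{eq:resonance}, these triples contribute
\[
 \ll\frac{M^2\pi^2}q\bigl(s+qs^{1-k}\bigr)\ll\frac sq\le\frac1s .
\]
This proves \eqref{eq:sigmas} and completes the proof of Theorem~\ref{thm:config}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

Let $V'=(\F_q^n,P_Q)$ and $j=(d-n)/2$. The set $\mathcal S_k$ is the same for $V$ and $V'$, and
\[
 \alpha_{d,k}=j+\alpha_{n,k},\qquad\alpha_{k,k}=\gamma_{k,k},\qquad\alpha_{k+1,k}=k .
\]

\begin{proof}[Proof of Theorem \ref{thm:main}\textup{(i)}]
By Lemma~\ref{lem:extract}(i), there is a set $A\subset V'$ with $\tau_k(A)\le\tau_k(E)$ whose density in $V'$ satisfies
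\[
 \delta\gg\min\{Kq^{\alpha_{n,k}-n},1\}.
\]
By Lemma~\ref{lem:classes}, it suffices to show that $\omega_k(A)\ll K^{-1}+q^{-1}$, where $\omega_k$ is computed in $V'$.

If $n=k=2$, then $\delta\gg\min\{Kq^{-2/5},1\}$, and Proposition~\ref{prop:full} gives $\omega_2(A)\ll\delta^{-5/2}q^{-1}$.

If $n=k\ge3$, then $\delta\gg\min\{Kq^{-(k-2)/(k-1)},1\}$, and Theorem~\ref{thm:edge} gives $\omega_k(A)\ll\delta^{1-k}q^{2-k}+(\delta q)^{-1}$.

If $n=k+1$, then $\delta\gg\min\{K/q,1\}$, and Theorem~\ref{thm:edge} gives $\omega_k(A)\ll(\delta q)^{1-k}+(\delta q)^{-1}$.

Each of these bounds is $O(K^{-1}+q^{-1})$.
\end{proof}

If $n=k=2$ and $P_Q$ is split, the same argument with the bound $\omega_2(A)\ll\delta^{-3}q^{-1}$ gives the exponent $\frac d2+\frac23$ stated in Remark~\ref{rem:open}.

\begin{proof}[Proof of Theorem \ref{thm:main}\textup{(ii)}]
By Lemma~\ref{lem:extract}(ii), it suffices to find $A\subset V'$ with $|A|=q^{\alpha_{n,k}}$ and $\tau_k(A)\le\frac23+O(1/s)$.

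If $n=k$, apply Theorem~\ref{thm:config}(ii) in $V'$, followed by Lemma~\ref{lem:classes}. For $k=2$ this is case (a) with $e=5$, and for $k\ge3$ it is case (c) with $e=k-1$.

If $n=k+1$, let $A$ be a nondegenerate hyperplane of $V'$. The determinants of all nonsingular matrices in $\mathcal T_k(A)$ lie in one square class, whereas $\mathcal S_k$ consists of all nonsingular symmetric matrices. For all but a proportion $O(1/q)$ of the choices of the other entries, the determinant is a nonconstant affine function of the last diagonal entry. Hence $\tau_k(A)\le\frac12+O(1/q)$.
\end{proof}

\end{document}
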